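\documentclass[10pt]{amsart}

\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\Delta}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the type of almost symmetric \\ numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be an almost symmetric numerical semigroup with $e$ minimal
generators and multiplicity $m$. We show that for every $e\ge 8$ the
type of $S$ can be arbitrarily large, which answers a question of
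Moscariello. In fact all Betti numbers $\beta_1,\ldots,\beta_{e-1}$
of the semigroup ring can grow at least as fast as
$m^{1-2/\lfloor\log_2 e\rfloor}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Bbbk$ be a field, let $S\subset\mathbb{N}$ be a numerical
semigroup with $e$ minimal generators and let $\Bbbk[S]$ be its
semigroup ring. The last Betti number of $\Bbbk[S]$ is the type of
$S$. It is at most $2$ when $e\le 3$, see \cite{H}. Already for $e=4$
neither the number of relations nor the type is bounded, by examples
of Bresinsky \cite{Br} and Backelin \cite{FGH}. The almost symmetric
semigroups of Barucci and Fr\"oberg \cite{BF}, which correspond to
almost Gorenstein monomial curves, are better behaved. Moscariello
proved that their type is at most $3$ when $e=4$, and he asked whether
it is bounded for every fixed $e$, see \cite[Question 13]{M1}. He
later obtained the bound $473$ for $e=5$, and gave an example of type
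$14$ with $e=6$, see \cite{M2}. For $e=4$ all Betti numbers are
bounded by \cite{E} and \cite{HW}. Stamate \cite{St} asked for such
bounds for every $e$, both for almost symmetric semigroups and for the
larger class of nearly Gorenstein semigroups. Further results in
special cases can be found in \cite{EMMNSW}, \cite{MSt} and \cite{Z}.
The questions of Moscariello and Stamate are listed as open in the
2026 version of the survey \cite{MSa}.

We show that the answer to Moscariello's question is negative for
every $e\ge 8$. For each even $q\ge 12$, the eight integers
\[
2q^3+q\pm(q^2+1)\pm 1,\qquad 2q^3+q\pm(q^2+1)\pm q
\]
generate an almost symmetric semigroup of type $2q-1$, see Theorem
\ref{eight}. More generally, for each $e\ge 8$ we construct almost
symmetric semigroups with $e$ generators and arbitrarily large
multiplicity $m$ whose Betti numbers $\beta_1,\ldots,\beta_{e-1}$ are
all at least a constant times $m^{1-2/\lfloor\log_2e\rfloor}$, see
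Theorem \ref{main}. Thus the bounds in Stamate's question fail in all
positive homological degrees at once. Since the type is always smaller
than $m$, our exponent tends to the largest possible one as $e$ grows.
We do not settle the cases $e=6$ and $e=7$.

Our bound on the Betti numbers uses an idea of Charalambous and Thoma \cite{CT},
whose work builds on \cite{CKT} and \cite{PS}. They describe connected
components of the gcd-complex of a fiber by finite sets of lattice
points, and they use components to produce higher syzygies. The
components that occur here are in general not basic in their sense, so
we use this idea rather than their theorem. Our generators come in
pairs with a common sum, as do those of the curves in \cite{Br}. A
fiber whose components separate all pairs forces a syzygy in every
homological degree, including the last one. The main task is to find
lattices that have many such fibers and whose semigroups are almost
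symmetric.

Section \ref{notation} fixes the terminology. In Section \ref{fibers}
we obtain syzygies from disconnected fibers. In Section \ref{cube} we
define the cube semigroups and find many disconnected fibers in them.
In Section \ref{almost} we prove that cube semigroups are almost
symmetric and deduce the main theorems. Section \ref{examples} gives
examples and some questions.

\section{Notation}\label{notation}

Let $S$ be a numerical semigroup with minimal generators
$a_1,\ldots,a_e$, where $e\ge 2$. The smallest generator $m(S)$ is the
{\em multiplicity}, and the largest integer $F(S)$ not in $S$ is the
{\em Frobenius number}. The set of {\em pseudo-Frobenius numbers} is
\[
\PF(S)=\{f\in\Z\setminus S:\ f+a_i\in S \text{ for all } i\},
\]
and its cardinality $t(S)$ is the {\em type}. We put
$\PF'(S)=\PF(S)\setminus\{F(S)\}$. If $f\in\PF'(S)$ then
$F(S)-f\notin S$. The semigroup is {\em almost symmetric} if
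\[
\PF'(S)=\{f\in\Z:\ f\notin S,\ F(S)-f\notin S\}.
\]

We grade $R=\Bbbk[x_1,\ldots,x_e]$ by $\deg x_i=a_i$. The {\em fiber}
$C_b$ is the set of monomials of degree $b$. Following \cite{CT}, the
{\em gcd-complex} $\D_{\gcd}(b)$ has as faces the subsets of $C_b$
with a nontrivial common divisor. All monomials of $C_b$ that contain
a given variable lie in one connected component, and we say that the
variable {\em occurs} in that component. For $I\subset\{1,\ldots,e\}$
we write $a_I=\sum_{i\in I}a_i$, and we let
\[
\D_b=\{I:\ b-a_I\in S\}.
\]
By \cite{BH}, the graded Betti numbers of $\Bbbk[S]$ are
\begin{equation}\label{betti}
\beta_{p,b}(S):=\dim_\Bbbk\Tor^R_p(\Bbbk[S],\Bbbk)_b
=\dim_\Bbbk\tilde H_{p-1}(\D_b;\Bbbk).
\end{equation}
We put $\beta_p(S)=\sum_b\beta_{p,b}(S)$ and recall that
$\beta_{e-1}(S)=t(S)$, see for example \cite{MSa}.

The standard basis of $\Z^n$ is $\ee_1,\ldots,\ee_n$, and $\|\cdot\|$
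is the maximum norm. A vector of $\Z^n$ is {\em even} or {\em odd}
according to the parity of the sum of its coordinates. We will
recognize almost symmetric semigroups as follows.

\begin{lem}\label{criterion}
Let $F\in\Z\setminus S$. Suppose that every integer $f$ with
$f\notin S$ and $F-f\notin S$ satisfies $f+a_i\in S$ for all $i$. Then
$F=F(S)$ and $S$ is almost symmetric.
\end{lem}

\begin{proof}
We only need to exclude $F<F(S)$. In that case the hypothesis applies
to $f=F-F(S)<0$. From $f+m(S)\in S$ we get $f=-m(S)$. Hence
$a_i-m(S)\in S$ for all $i$, which is impossible since $e\ge2$.
\end{proof}

\section{Disconnected fibers}\label{fibers}

A disconnected fiber gives a minimal generator of the ideal of $S$,
see \cite{CKT}. We single out fibers that also give higher syzygies.

\begin{defn}
Let $i\ne j$. An element $f\in\PF(S)$ {\em separates} $a_i$ and $a_j$
if $x_i$ and $x_j$ occur in different components of
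$\D_{\gcd}(f+a_i+a_j)$.
\end{defn}

\begin{prop}\label{syzygies}
If $f$ separates $a_i$ and $a_j$, then
$\beta_{|J|-1,\,f+a_J}(S)\ne0$ for every $J\subset\{1,\ldots,e\}$
containing $i$ and $j$. In particular, if $N$ distinct numbers
separate $a_i$ and $a_j$, then $\beta_p(S)\ge N$ for $1\le p\le e-1$.
\end{prop}

\begin{proof}
Put $b=f+a_i+a_j$ and $I=J\setminus\{i,j\}$. An edge path from $i$ to
$j$ in $\D_b$ would give a chain of monomials in $C_b$, the first
divisible by $x_i$ and the last by $x_j$, in which consecutive
monomials share a variable. So $i$ and $j$ lie in different components
of $\D_b$.

Since $f\in\PF(S)$, every proper subset of $J$ is a face of
$\D_{f+a_J}$. Thus the boundary $\partial[J]$ of the simplex on $J$ is
a cycle of this complex, of dimension $|J|-2$. Suppose that
$\partial[J]=\partial c$ for a chain $c$ of $\D_{f+a_J}$. Order the
vertices so that those of $I$ come first, and write $c=[I]*c'+c''$,
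where $*$ is the join and no face of $c''$ contains $I$. Every edge
$E$ of the $1$-chain $c'$ satisfies
$b-a_E=f+a_J-a_I-a_E\in S$, so $c'$ is a chain of $\D_b$. Comparing
the faces that contain $I$ in $\partial[J]=\partial c$ gives
$\partial c'=\pm([j]-[i])$, a contradiction. The first claim follows
from \eqref{betti}. For the second, fix $J$ with $|J|=p+1$ and let $f$
vary.
\end{proof}

\begin{lem}\label{pairs}
Suppose that the generators are divided into pairs
$\{a_i,a_{\bar\imath}\}$ with the same sum $\sigma$. Suppose that for
every pair the variables $x_i$ and $x_{\bar\imath}$ both occur in
$\D_{\gcd}(b)$, in different components. Then $b-\sigma$ belongs to
$\PF(S)$ and separates every pair.
\end{lem}

\begin{proof}
No monomial of $C_b$ is divisible by $x_ix_{\bar\imath}$, so
$b-\sigma\notin S$. Some monomial of $C_b$ is divisible by
$x_{\bar\imath}$, so $b-\sigma+a_i=b-a_{\bar\imath}\in S$.
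\end{proof}

\section{The cube semigroups}\label{cube}

Let $n\ge3$. We consider the group and the monoid
\[
\Lambda=\{(d;z)\in\Z\times\Z^n:\ z_i\equiv d \bmod 2\text{ for all }i\},
\qquad \K=\{(d;z)\in\Lambda:\ \|z\|\le d\}.
\]
We call $d$ the {\em height} of $(d;z)$. Both $\Lambda$ and $\K$ are
generated by the vertices $g_\eps=(1;\eps)$, $\eps\in\{\pm1\}^n$, of a
cube. Indeed, if $(d;z)\in\K$ is nonzero and $\eps_iz_i\ge0$ for all
$i$, then $(d;z)-g_\eps\in\K$, and every element of $\Lambda$ is a
difference of elements of $\K$.

We fix integers $q,r_2,\ldots,r_n$ such that
\begin{equation}\label{data}
r_2\ge\cdots\ge r_{n-1}\ge2\ \text{ are even},\qquad r_n=1,\qquad
q\ge4\rho,
\end{equation}
where $\rho=r_2+\cdots+r_n$. Note that $\rho\ge r_2+1\ge 3$. Let $B$
be the $n\times n$ matrix with entries
\[
B_{ii}=2q,\qquad B_{21}=r_2-4,\qquad
B_{ij}=r_{\max(i,j)}\ \text{ for all other } i\ne j.
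\]
Thus $B$ is symmetric except for one entry. In each row and each
column, the absolute values of the off-diagonal entries have sum at
most $\rho$. Hence
\begin{equation}\label{dominant}
|(Bu)_i-2qu_i|\le\rho\|u\|,\qquad \|Bu\|\ge(2q-\rho)\|u\|
\qquad (u\in\R^n).
\end{equation}
We put
\[
\lambda(u)=(u_n;Bu),\qquad \omega=(2q-2;\ee_n).
\]
For $u\in\Z^n$ we have, modulo $2$, $(Bu)_i\equiv u_n$ for $i<n$ and
$(Bu)_n\equiv u_1+\cdots+u_{n-1}$. So $\lambda(u)\in\Lambda$ for even
$u$, and $\omega+\lambda(u)\in\Lambda$ for odd $u$. The lattice
\[
\LL=\{\lambda(u):\ u\text{ even}\}\subset\Lambda
\]
has rank $n$.

\begin{lem}\label{saturated}
The group $\Lambda/\LL$ is isomorphic to $\Z$ in the following cases:
\begin{enumerate}
\item $n=3$, $r_2=2$ and $q\ge12$ is even;
\item $n\ge3$ is arbitrary, $q$ is sufficiently large in terms of $n$,
and the $r_j$ are suitably chosen subject to \eqref{data}.
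\end{enumerate}
\end{lem}

\begin{proof}
Identify $\Lambda$ with $\Z^{n+1}$ by the coordinates $d$ and
$(z_i+d)/2$. We must show that a basis of $\LL$ stays independent
modulo every prime. The even vectors have the basis
\[
\ee_1+\ee_n,\qquad \ee_1+\ee_2,\qquad \ee_{j-1}-\ee_j\quad(2\le j\le n-1).
\]
Under $\lambda$ the first vector has height $1$ and the others have
height $0$. The second has last coordinate $1$ and the remaining ones
have last coordinate $0$. It is therefore enough that the vectors
$v_j=\frac12B(\ee_{j-1}-\ee_j)$ span a subgroup of $\Z^{n-1}$ with
torsion-free quotient. With $c_j=q-r_j/2$ we have
\[
v_2=c_2\ee_1-(c_2+2)\ee_2,\qquad
v_j=(c_j-c_{j-1})(\ee_1+\cdots+\ee_{j-2})+c_j(\ee_{j-1}-\ee_j)
\]
for $3\le j\le n-1$. The vector $v_2$ is primitive when $c_2$ is odd.
This proves (1).

For (2) we choose odd primes $c_2<\cdots<c_{n-1}$ in the interval
$[q-q/(8n),\,q-1]$. Then \eqref{data} holds for large $q$, since
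$\rho\le(n-2)q/(4n)+1$. We arrange by induction that
$v_2,\ldots,v_j$ span the orthogonal complement in $\Z^j$ of a
primitive vector $\alpha^{(j)}$ whose entries are positive and have
sum at most $(2q)^{j-1}$. Let $c_2$ be the first prime in the interval
and let $\alpha^{(2)}=(c_2+2,c_2)$.

Given $\alpha=\alpha^{(j-1)}$, let $c_j$ be the first prime after
$c_{j-1}$ that does not divide $\alpha_1+\cdots+\alpha_{j-2}$. The map
$y\mapsto(\sum_{i<j}\alpha_iy_i,\,y_j)$ identifies
$\Z^j/\langle v_2,\ldots,v_{j-1}\rangle$ with $\Z^2$. It sends $v_j$
to $(A,-c_j)$, where
\[
A=(c_j-c_{j-1})(\alpha_1+\cdots+\alpha_{j-2})+c_j\alpha_{j-1}
\]
is prime to $c_j$. So we may take $\alpha^{(j)}=(c_j\alpha,A)$. For
$q\ge8$, a positive integer not exceeding $(2q)^n$ has at most $2n$
prime factors larger than $q/2$. Thus each step skips at most $2n$
primes. By the prime number theorem, the number of primes in the
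interval tends to infinity with $q$. Hence for large $q$ all choices
stay in the interval.
\end{proof}

From now on we assume that $\Lambda/\LL\cong\Z$. Let
$\pi:\Lambda\to\Z$ be a surjective homomorphism with kernel $\LL$. We
extend it to a linear form $\pi(d;z)=\mu d+\nu\cdot z$ on $\R^{n+1}$
and choose its sign so that $\mu\ge0$. This form vanishes on
$\lambda(\R^n)$.

\begin{defn}
We call $S=\pi(\K)$ a {\em cube semigroup}. We put
$a_\eps=\pi(g_\eps)$ and $F=\pi(\omega)$.
\end{defn}

The number $F$ is an integer, and its preimages in $\Lambda$ are the
points $\omega+\lambda(u)$ with $u$ odd. If $\xi\in\K$ has height $d$
and $\xi-\lambda(u)\in\K$, then $\|Bu\|\le 2d-u_n$. By
\eqref{dominant} this gives
\begin{equation}\label{short}
(2q-\rho-1)\|u\|\le2d.
\end{equation}

\begin{lem}\label{generators}
A cube semigroup is a numerical semigroup with exactly $2^n$ minimal
generators, namely the $a_\eps$. They satisfy
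\[
a_\eps+a_{-\eps}=2\mu,\qquad 0<\mu/2\le a_\eps\le3\mu/2,\qquad
a_\eps\le2(n+1)(3q)^n.
\]
Moreover $F>4\mu$.
\end{lem}

\begin{proof}
For $u=B^{-1}\eps$ we have $\nu\cdot\eps=-\mu u_n$, and
$\|u\|\le1/2$ by \eqref{dominant}. Hence $\sum|\nu_i|\le\mu/2$. It
follows that $\mu>0$, that $\mu/2\le a_\eps\le3\mu/2$ and that
$F\ge(2q-3)\mu>4\mu$. The $a_\eps$ generate the group $\Z$, so $S$ is
a numerical semigroup. By \eqref{short}, $g_\eps$ is the only preimage
of $a_\eps$ in $\K$. Thus the $a_\eps$ are distinct minimal
generators. Finally,
\[
a_\eps=[\Lambda:\LL+\Z g_\eps]\le[\Z^{n+1}:\LL+\Z g_\eps]
=2\,|\det(g_\eps,\lambda(\ee_1),\ldots,\lambda(\ee_n))|,
\]
which is at most $2(n+1)(2q+\rho+1)^n$ by Hadamard's inequality.
\end{proof}

We write $x_\eps$ for the variable of degree $a_\eps$. The fibers in
the next proof come from just two points of the lattice, $0$ and
$\lambda(\ee_1+\ee_2)$.

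\begin{prop}\label{many}
A cube semigroup has at least $(q/2)^{n-2}$ pseudo-Frobenius numbers
that separate every pair $a_\eps$, $a_{-\eps}$.
\end{prop}

\begin{proof}
Put $h=q+r_2/2$. Choose integers $y_3,\ldots,y_n$ congruent to $h$
modulo $2$ with $|y_i|\le q-2\rho$. There are at least
$(q-2\rho)^{n-2}\ge(q/2)^{n-2}$ choices. Let
\begin{align*}
\xi&=(h;\ h,\ h-2,\ y_3,\ldots,y_n),\\
\xi'=\xi-\lambda(\ee_1+\ee_2)&=(h;\ -h,\ 2-h,\ y_3-2r_3,\ldots,y_n-2r_n),
\end{align*}
and $b=\pi(\xi)$. In both points the coordinates $z_2,\ldots,z_n$ have
absolute value at most $h-2$. In particular $\xi,\xi'\in\K$.

We claim that $b$ has no other preimage in $\K$. Let
$\xi-\lambda(u)\in\K$ with $u$ even. Then $\|u\|\le1$ by
\eqref{short}, so this point has height at most $h+1$. If $u_i\ne0$
for some $i\ge3$, then by \eqref{dominant} its coordinate $z_i$ has
absolute value at least $2q-\rho-|y_i|\ge q+\rho>h+1$. If $u_i=-1$ for
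some $i\le2$, then $z_i\ge h-2+2q-\rho>h+1$. Both are impossible, so
$u=0$ or $u=\ee_1+\ee_2$. This proves the claim. It also shows that
different choices of the $y_i$ give different degrees $b$.

A monomial $\prod x_\eps^{k_\eps}$ therefore lies in $C_b$ if and only
if $\sum k_\eps g_\eps$ is $\xi$ or $\xi'$. In the first case all its
variables have $\eps_1=1$, and in the second they all have
$\eps_1=-1$. So no component of $\D_{\gcd}(b)$ contains monomials of
both kinds. Every variable occurs, because $\xi-g_\eps\in\K$ when
$\eps_1=1$ and $\xi'-g_\eps\in\K$ when $\eps_1=-1$. We conclude by
Lemma \ref{pairs}.
\end{proof}

\section{Almost symmetry of the cube semigroups}\label{almost}

Let $S$ be a cube semigroup. We verify the two hypotheses of Lemma
\ref{criterion}.

\begin{lem}\label{gap}
$F\notin S$.
\end{lem}

\begin{proof}
Suppose that $(d;z)=\omega+\lambda(u)\in\K$ with $u$ odd. Then
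\[
(2q-\rho)\|u\|-1\le\|z\|\le d\le2q-2+\|u\|,
\]
so $\|u\|=1$. We will find $i$ with $u_iz_i>d$, which contradicts
$\|z\|\le d$. Put $T_0=0$ and $T_j=u_1+\cdots+u_j$. If $T_{n-1}=0$,
then $u_n=\pm1$ and $u_nz_n-d=2+u_nT_{n-1}=2$.

Otherwise let $s$ be the sign of $T_{n-1}$, and let $i\le n-1$ be the
largest index with $T_{i-1}=0$. Then $u_i=s$, and the numbers
$E_j=sT_j-1$ satisfy $E_i=0$ and $E_j\ge0$ for $i\le j\le n-1$. The
entries $B_{ij}$ with $j<i$ are all equal, so
$\sum_{j<i}B_{ij}u_j=0$. Hence
\[
u_iz_i-d=2+\sum_{j=i+1}^{n-1}r_j(E_j-E_{j-1})+(s-1)u_n
\ \ge\ 2+2E_{n-1}+(s-1)u_n.
\]
Here we summed by parts and used $r_2\ge\cdots\ge r_{n-1}\ge2$. If
$u_n=0$, the right side is positive. If $u_n\ne0$, then $T_{n-1}$ is
even because $u$ is odd. So $E_{n-1}\ge1$, and the right side is again
positive.
\end{proof}

Now fix $\xi=(d;z)\in\Lambda$. To each $u\in\Z^n$ we attach a point
$P(u)\in\Lambda$, and we define $D(u)\in\Z$ and $Z(u)\in\Z^n$ by
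\begin{align*}
P(u)&=\xi-\lambda(u)=(D(u);-Z(u))&&\text{if $u$ is even},\\
P(u)&=\omega+\lambda(u)-\xi=(D(u);Z(u))&&\text{if $u$ is odd}.
\end{align*}
Thus $\pi(\xi)\in S$ if and only if $P(u)\in\K$ for some even $u$, and
$F-\pi(\xi)\in S$ if and only if $P(u)\in\K$ for some odd $u$. For a
neighbor $u+s\ee_i$ of $u$, where $s=\pm1$, we put
\[
W(u,u+s\ee_i)=D(u)+1+sZ_i(u).
\]
This is an odd integer. We have $P(u)\in\K$ if and only if
$W(u,u')>0$ for all $2n$ neighbors $u'$ of $u$. Let $\chi(u)$ be $1$
for even $u$ and $-1$ for odd $u$. Checking the two parities gives
\begin{equation}\label{W}
W(u,u+s\ee_i)=q+s\bigl(Bu-z+\tfrac12\ee_n\bigr)_i
+\chi(u)\bigl(d+1-q-u_n-\tfrac12s\delta_{in}\bigr),
\end{equation}
where $\delta_{in}$ is the Kronecker symbol.

We look for a point with all $W(u,u')$ positive by minimizing an
energy function, a device familiar from threshold networks, see
\cite{Ho}. The nonsymmetric entry of $B$ allows just one kind of
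failure.

\begin{lem}\label{square}
Suppose that $P(u)\notin\K$ for all $u\in\Z^n$. Then there is a unit
square in $\Z^n$, parallel to $\ee_1$ and $\ee_2$, with the following
property. If $u$ is any of its vertices, and $u+s_1\ee_1$,
$u+s_2\ee_2$ are the two adjacent vertices, then
\[
W(u,u+s_1\ee_1)=-s_1s_2,\qquad W(u,u+s_2\ee_2)=s_1s_2,
\]
and $W(u,u')>0$ for all other neighbors $u'$ of $u$ in $\Z^n$.
Moreover $D(u)=q-1\pm(r_2-2)/2$.
\end{lem}

\begin{proof}
We first reduce to a unit cube. Choose $u^0\in\Z^n$ with
$\|u^0-B^{-1}z\|\le1/2$. Then $\|Z(u^0)\|\le q+\rho/2+1$ by
\eqref{dominant}. Choose signs $s_i^0$ with $s_i^0Z_i(u^0)\le0$, and
let
\[
Q=\{u\in\Z^n:\ u_i\in\{u_i^0,\,u_i^0+s_i^0\}\text{ for all }i\}.
\]
For $u\in Q$ let $s_i(u)$ be the sign for which $u+s_i(u)\ee_i\in Q$,
and put $H_i(u)=-s_i(u)Z_i(u)$. The two values of $W$ at $u$ in
direction $i$ are the {\em inner} value $D(u)+1-H_i(u)$, towards the
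neighbor in $Q$, and the {\em outer} value $D(u)+1+H_i(u)$.

By \eqref{dominant}, $Z_i(u)-Z_i(u^0)$ differs from $2q(u_i-u_i^0)$ by
at most $\rho+1$. Hence
\[
H_i(u)\ge-\rho-1\ \text{ if }u_i=u_i^0,\qquad
H_i(u)\ge q-\tfrac32\rho-2\ge\rho+1\ \text{ if }u_i\ne u_i^0.
\]
In particular,
\begin{equation}\label{outer}
\text{all outer values at $u\in Q$ are positive if } D(u)\ge\rho+1.
\end{equation}
Suppose that all inner values at some $u\in Q$ were positive. If
$u=u^0$, then the outer values are positive because $H_i(u^0)\ge0$. If
$u_j\ne u_j^0$ for some $j$, then $D(u)\ge H_j(u)\ge\rho+1$ and
\eqref{outer} applies. In both cases $P(u)\in\K$, contrary to the
hypothesis. So every vertex of $Q$ has a negative inner value.

Next let $c$ be the center of $Q$ and let $M=(B-B^{T})/2$. The only
nonzero entries of $M$ are $M_{12}=2$ and $M_{21}=-2$. Define
\[
\theta(u)=\tfrac12u^TBu+\bigl(Mc-z+\tfrac12\ee_n\bigr)\cdot u
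-\tfrac12\chi(u)(d+1-q-u_n).
\]
The symmetric part of $B$ is $B-M$, so \eqref{W} gives
\[
W(u,u+s\ee_i)=\theta(u+s\ee_i)-\theta(u)+s\,(M(u-c))_i.
\]
For $u\in Q$ and $s_i=s_i(u)$ we have $u_i-c_i=-s_i/2$. The inner
values are therefore
\begin{equation}\label{inner}
W(u,u+s_i\ee_i)=\theta(u+s_i\ee_i)-\theta(u)+
\begin{cases}-s_1s_2&\text{if }i=1,\\ s_1s_2&\text{if }i=2,\\
0&\text{if }i\ge3.\end{cases}
\end{equation}
Each $u\in Q$ has exactly one neighbor $u^+\in Q$ for which the last
term is $-1$. The product $s_1s_2$ changes sign when we pass from $u$
to $u^+$. So the iterates of $u\mapsto u^+$ move alternately in the
directions $1$ and $2$, and they run around a unit square.

Let $u$ minimize $\theta$ on $Q$. By \eqref{inner}, the inner values
at $u$ other than $W(u,u^+)$ are nonnegative. Being odd, they are
positive. So $W(u,u^+)$ is negative. As it is an integer not smaller
than $-1$, it equals $-1$, and $\theta(u^+)=\theta(u)$. Repeating the
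argument, we see that all four vertices of the square minimize
$\theta$. By \eqref{inner}, their inner values are as stated.

Finally let $u$ and $v=u+s_1\ee_1+s_2\ee_2$ be the even vertices of
the square. Since $n\ge3$ we have $D(u)=D(v)$, and therefore
\[
-2s_1s_2=W(u,u+s_1\ee_1)+W(v,v-s_1\ee_1)=2D(u)+2-2q-s_1s_2r_2.
\]
Thus $D(u)=q-1+s_1s_2(r_2-2)/2$. At the two odd vertices the value of
$D$ is $2q-2-D(u)$. All four values are at least
$q-r_2/2\ge\rho+1$, so the outer values are positive by \eqref{outer}.
\end{proof}

\begin{thm}\label{cubeas}
Every cube semigroup is almost symmetric, and its Frobenius number is
$F$.
\end{thm}

\begin{proof}
Let $f=\pi(\xi)$ satisfy $f\notin S$ and $F-f\notin S$. Let $u,v$ be
the even vertices of the square of Lemma \ref{square}. There are
$i\in\{1,2\}$ and a sign $s$ such that the only negative values of $W$
at $u$ and at $v$ are
\[
W(u,u+s\ee_i)=W(v,v-s\ee_i)=-1.
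\]
If we replace $\xi$ by $\xi+g_\eps$, the value of $W$ at an even point
in the direction $\pm\ee_j$ increases by $1\mp\eps_j\in\{0,2\}$. So no
value at $u$ or $v$ decreases, and one of the two values $-1$ becomes
$1$. Hence $P(u)+g_\eps$ or $P(v)+g_\eps$ lies in $\K$, and
$f+a_\eps\in S$. The theorem follows from Lemmas \ref{criterion} and
\ref{gap}.
\end{proof}

For the three-dimensional cube we can list all pseudo-Frobenius
numbers.

\begin{thm}\label{eight}
Let $q\ge12$ be even and let $\mu=2q^3+q$. The eight integers
\[
\mu\pm(q^2+1)\pm1,\qquad \mu\pm(q^2+1)\pm q
\]
minimally generate an almost symmetric numerical semigroup $S_q$ of
type $2q-1$. Its Frobenius number is $(2q-2)\mu-(q^2+1)$, and
\[
\PF'(S_q)=\{f_j:\ 1-q\le j\le q-2\},\qquad f_j=(q-1)\mu+j(q^2+1).
\]
\end{thm}

\begin{proof}
In case (1) of Lemma \ref{saturated} we have
\[
\lambda(\ee_1)=(0;2q,-2,1),\qquad \lambda(\ee_2)=(0;2,2q,1),\qquad
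\lambda(\ee_3)=(1;1,1,2q).
\]
The form
\[
(d;z)\longmapsto \mu d+\tfrac12(q+1)z_1+\tfrac12(q-1)z_2-(q^2+1)z_3
\]
vanishes on these vectors. It is integral on $\Lambda$ and takes there
the coprime values $q+1$ and $q-1$. So it is $\pi$, and $S_q$ is a
cube semigroup. By Lemma \ref{generators} and Theorem \ref{cubeas}, it
remains to determine $\PF'(S_q)$.

Let $f=\pi(\xi)\in\PF'(S_q)$, and take the square of Lemma
\ref{square}. After changing $\xi$ by an element of $\LL$, we may
assume that $0$ and $\ee_1$ are vertices of the square. Since $r_2=2$
we have $D(0)=D(\ee_1)=q-1$. The two prescribed values of $W$ at $0$,
for $s_2=1$ and for $s_2=-1$ respectively, show that $\xi$ is one of
\[
\xi_y=(q-1;\ q+1,\ q-1,\ y),\qquad \eta_y=(q-1;\ q-1,\ -q-1,\ y),
\]
where $y$ is odd. The positivity of $W$ in the directions $\pm\ee_3$
gives $|y|\le q-1$ at the vertex $0$ and $|2-y|\le q-1$ at the vertex
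$\ee_1$. So $3-q\le y\le q-1$. Now $\pi(\xi_y)=f_{1-y}$ and
$\pi(\eta_y)=f_{-y}$, and these are exactly the numbers $f_j$ with
$1-q\le j\le q-2$.

Conversely let $y$ be odd and $3-q\le y\le q-1$. Then
\begin{align*}
\xi_y'&=\xi_y-\lambda(\ee_1+\ee_2)=(q-1;\ -q-1,\ 1-q,\ y-2),\\
\eta_y'&=\eta_y-\lambda(\ee_1-\ee_2)=(q-1;\ 1-q,\ q+1,\ y).
\end{align*}
We have $\xi_y+g_\eps\in\K$ if $\eps_1=-1$, and $\xi_y'+g_\eps\in\K$
if $\eps_1=1$. Likewise $\eta_y+g_\eps\in\K$ if $\eps_2=1$, and
$\eta_y'+g_\eps\in\K$ if $\eps_2=-1$. Thus $f_j+a_\eps\in S_q$ for all
$\eps$ and all $j$ in the stated range. Also $f_j>0$ and
$f_j+f_{-1-j}=F$, so $f_j\in S_q$ would imply $F\in S_q$. Hence these
$2q-2$ numbers belong to $\PF'(S_q)$.
\end{proof}

To reach every number of generators we adjoin a few pseudo-Frobenius
numbers.

\begin{lem}\label{adjoin}
Let $S$ be any almost symmetric numerical semigroup whose $e$ minimal
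generators are smaller than $F(S)/2$. Let $0\le 2l\le t(S)-1$, and let
$A$ consist of the $l$ largest elements of $\PF'(S)$. Then
$S'=S\cup A$ is an almost symmetric numerical semigroup with $e+l$
minimal generators, namely those of $S$ and the elements of $A$.
Moreover $m(S')=m(S)$, $F(S')=F(S)$ and
\[
\PF'(S')=\PF'(S)\setminus\bigl(A\cup(F(S)-A)\bigr).
\]
\end{lem}

\begin{proof}
Write $F=F(S)$. The set $\PF'(S)$ is stable under $f\mapsto F-f$. So
the elements of $A$ exceed $F/2$, and $F-A$ consists of the $l$
smallest elements of $\PF'(S)$. It follows that any sum of two nonzero
elements of $S'$ lies in $S$. Hence $S'$ is a numerical semigroup with
Frobenius number $F$, and the elements of $A$ are minimal generators.
The generators of $S$ remain minimal, since they are smaller than all
elements of $A$.

The integers $f$ with $f\notin S'$ and $F-f\notin S'$ are the elements
of $\PF'(S)$ outside $A\cup(F-A)$. For such an $f$ and for $a\in A$ we
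have $f>F-a$, so $f+a\in S$. Therefore $f\in\PF(S')$.
\end{proof}

\begin{thm}\label{main}
Let $e\ge8$ and $n=\lfloor\log_2e\rfloor$. There are a constant
$\gamma>0$, depending only on $e$, and almost symmetric numerical
semigroups $S'$ with exactly $e$ minimal generators and arbitrarily
large multiplicity such that, over every field,
\[
\beta_p(S')\ge\gamma\, m(S')^{1-2/n}\qquad\text{for }1\le p\le e-1.
\]
In particular, the type of almost symmetric numerical semigroups with
$e$ minimal generators is unbounded.
\end{thm}

\begin{proof}
Let $q$ be large and let $S$ be a cube semigroup given by Lemma
\ref{saturated}. It is almost symmetric by Theorem \ref{cubeas}. Let
$X$ be the set of its pseudo-Frobenius numbers that separate every
pair $a_\eps,a_{-\eps}$. Then $|X|\ge(q/2)^{n-2}$ by Proposition
\ref{many}. By Lemma \ref{generators} we may apply Lemma \ref{adjoin}
with $l=e-2^n$. We obtain an almost symmetric semigroup $S'=S\cup A$
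with $e$ minimal generators.

All but at most $2l+1$ elements of $X$ lie in $\PF'(S')$. Let $f$ be
one of those that do. The fiber of degree $f+2\mu$ is the same for
$S'$ as for $S$, unless $f+2\mu-a\in S'$ for some $a\in A$. In this
exceptional case, $f+2\mu-a<2\mu<F/2$ because $f<a$. So $f+2\mu-a$
belongs to $S$. Since $a_\eps\ge\mu/2$, it is the image of a point of
$\K$ of height at most $3$. There are fewer than $4^{n+1}$ such
points, so at most $4^{n+1}l$ values of $f$ are exceptional. All the
others still separate $a_\eps$ and $a_{-\eps}$ in $S'$. Proposition
\ref{syzygies} now gives
\[
\beta_p(S')\ge(q/2)^{n-2}-(4^{n+1}+2)l-1\ge\tfrac12(q/2)^{n-2}
\]
for $1\le p\le e-1$ and large $q$. On the other hand
$m(S')\le2(n+1)(3q)^n$ by Lemma \ref{generators}. This proves the
inequality. The multiplicity tends to infinity with $q$, because
$m(S')>t(S')=\beta_{e-1}(S')$.
\end{proof}

The ring $\Bbbk[[S]]$ is almost Gorenstein exactly when $S$ is almost
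symmetric, see \cite{BF}. Its embedding dimension, multiplicity and
Cohen--Macaulay type are $e$, $m(S)$ and $t(S)$. Taking
$n>2/\kappa$ in Theorem \ref{main} we obtain the following.

\begin{cor}
For every $\kappa>0$ and every sufficiently large $e$ there are
one-dimensional almost Gorenstein local domains of embedding dimension
$e$, of arbitrarily large multiplicity $m$, and of type greater than
$m^{1-\kappa}$.
\end{cor}

\section{Examples}\label{examples}

We work out the first member of the family of Theorem \ref{eight},
together with one of its disconnected fibers.

\begin{ex}
For $q=12$ we have $\mu=3468$ and
\[
S_{12}=\langle3311,\ 3322,\ 3324,\ 3335,\ 3601,\ 3612,\ 3614,\ 3625\rangle.
\]
The Frobenius number is $76151$. The other pseudo-Frobenius numbers
are $38148+145j$ with $-11\le j\le10$, so the type is $23$.

Number the generators in increasing order, so that
$a_i+a_{9-i}=6936$. The choice $y_3=1$ in the proof of Proposition
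\ref{many} gives $b=45084$. The complex $\D_{\gcd}(b)$ consists of the
two disjoint edges
\[
\{x_3x_4^6x_8^6,\ x_4^7x_7x_8^5\}\qquad\text{and}\qquad
\{x_1^5x_2x_5^7,\ x_1^6x_5^6x_6\}.
\]
For each $i$, the variables $x_i$ and $x_{9-i}$ occur in different
edges. This fiber accounts for the pseudo-Frobenius number
$45084-6936=38148$, and for a syzygy in each of the homological
degrees $1,\ldots,7$.
\end{ex}

Lemma \ref{adjoin} makes the examples with more generators equally
explicit.

\begin{ex}
Let $e\ge9$, and let $q\ge\max(12,e-7)$ be even. Adjoining the numbers
$f_j$ with $q-e+7\le j\le q-2$ to $S_q$ gives an almost symmetric
semigroup with $e$ minimal generators and type $2q-2e+15$. For
instance, $S_{12}\cup\{39598\}$ has nine generators and type $21$.
\end{ex}

The following questions remain open.

\begin{itemize}
\item Is the type of almost symmetric semigroups with six, or with
seven, generators bounded? By \cite{H}, \cite{M1}, \cite{M2} and
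Theorem \ref{main}, these are the only undecided cases.
\item The type of $S_q$ has order $m(S_q)^{1/3}$. What is the largest
exponent attained by almost symmetric semigroups with $e$ generators?
\item The semigroups $S_q$ have odd type. Does every sufficiently
large integer occur as the type of an almost symmetric semigroup with
eight generators?
\end{itemize}

\end{document}
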